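\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\sA{\mathcal{A}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\Trel{T_{\rm rel}}

\begin{document}

\title{On the coalescence time of random walks\\ scheduled by a demon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tokens move on a finite graph, or on the state space of any reversible Markov chain, and merge when they meet. Each jump is random, but a demon who sees the whole past decides which token jumps next.

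We show that if the demon must move every token at rate at least one, the expected coalescence time is at most $200\,T$, where $T$ is the largest expected hitting time. Thus the bound conjectured by Aldous and Fill, and proved by Oliveira for independent walkers, holds under every such adaptive schedule. Against an unrestricted demon, $k$ tokens on $n$ states coalesce after $O(T\sqrt{k\log n})$ moves in expectation. The previous general bounds were linear in $k$, and the exponent $1/2$ cannot be lowered. On the torus $\Z_L^d$, $d\geq 2$, the best demon forces $L^{d+1+o(1)}$ moves, whereas independent walkers need $L^{d+o(1)}$. The proofs rest on log-determinant potentials and on a decomposition of the noise in the number of visits to each vertex.
\end{abstract}

\section{Introduction}

Place $k$ tokens on distinct vertices of a connected graph with $n$ vertices. At each step one token is selected and jumps to a uniformly random neighbor. If another token is already there, the two merge. The selection is made by a {\em demon}, who knows everything that has happened but not the outcomes of future jumps. For how long can the demon keep more than one token in play?

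This process is the self-stabilizing mutual exclusion protocol of Israeli and Jalfon \cite{IJ}, in which the demon represents the asynchrony of a network. It also describes coalescing particles whose speeds depend on their masses, ages or surroundings.

The complete graph gives a first idea of what to expect. Its largest expected hitting time is $T=n-1$. With $j$ tokens present, a move causes a merger with probability $(j-1)/T$, whichever token is selected. Hence the total number $N$ of moves, and the time $C$ they take if every token moves at rate at least $1$, satisfy
\[
\E[N]=T\sum_{j=1}^{k-1}\frac1j\approx T\log k,\qquad \E[C]\leq T\sum_{j=2}^k\frac{1}{j(j-1)}\leq T.
\]

For general graphs there are two lines of work. The first concerns independent walkers, with no demon. Aldous \cite{Aldous} bounded the expected meeting time of two walkers by $O(T)$. Aldous and Fill \cite[Chapter 14, Open Problem 13]{AF} asked whether $\E[C]=O(T)$ for any number of walkers, and Oliveira \cite{Oliveira} proved this for all reversible chains. Discrete-time versions and refinements appear in \cite{CEOR,KMS,OP,HLYZ,KPT}. These arguments use the independence of the trajectories, or the duality with the voter model. A demon destroys both.

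The second line keeps the demon. Tetali and Winkler \cite{TW} and Coppersmith, Tetali and Winkler \cite{CTW} treated two tokens, for which $\E[N]=O(T)$. For $k$ tokens their methods and those of Bshouty, Higham and Warpechowska-Gruca \cite{BHW} give $\E[N]=O(kT)$. As far as we know, no general bound sublinear in $k$ has been obtained since. The linear bound yields only $\E[C]=O(T\log k)$, which has the same logarithmic loss that \cite{Oliveira} removed in the independent case. This leaves two questions.

\begin{problem}\label{problem}
(a) Does the Aldous--Fill bound hold against a demon who must keep every token moving? (b) How fast can $\E[N]/T$ grow with $k$ when the demon is unrestricted?
\end{problem}

We work with an irreducible reversible transition matrix $P$ on a set $V$ of $n\geq2$ states, with stationary distribution $\pi$. A selected token takes one step of $P$. Throughout,
\[
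T\equiv\max_{x,y\in V}\E_x[H_y],
\]
where $H_y$ is the hitting time of $y$. Elapsed time can be measured in two ways, both defined in Section~\ref{sec:model}. A {\em clocked} demon gives each token a jump rate of at least $1$, which may depend on the whole past, and $C$ is the resulting coalescence time. For an arbitrary demon, a {\em round} ends once every token has moved, and $R$ is the number of rounds until one token is left. Our first result answers part (a) in both senses.

\begin{theorem}\label{thm:main}
For every $P$ as above and every initial configuration,
\[
\E[C]\leq 200\,T\ \text{ for every clocked demon},\qquad \E[R]\leq1600\,T\ \text{ for every demon}.
\]
\end{theorem}

\begin{remark}
Every finite reversible generator is a multiple of $P-I$ for some such $P$. Setting all rates equal to $1$ therefore recovers \cite[Theorem 1.1]{Oliveira}, by a different proof.
\end{remark}

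The second result concerns part (b). Here $\Trel$ is the inverse of the spectral gap of $P$.

\begin{theorem}\label{thm:moves}
There is a universal constant $K$ such that, for every $P$, every configuration of $k$ tokens and every demon,
\[
\E[N]\leq K\,T\sqrt{k\log n}.
\]
If $\pi$ is uniform, then also $\E[N]\leq K\sqrt{n\,\Trel\,T}\,\log^2n$.
\end{theorem}

We can also follow the decay of the number of tokens. Let $C_i$ be the time, and $R_i$ the number of rounds, until at most $i$ tokens remain.

\begin{theorem}\label{thm:Ci}
There is a universal constant $K$ such that, in the setting of Theorem~\ref{thm:main} and for all $i\geq1$, both $\E[C_i]$ and $\E[R_i]$ are at most
\[
K\,T\,\min\left\{\frac1{\sqrt i},\ \frac{\log n}{i}\right\}.
\]
\end{theorem}

On the complete graph with unit rates and $k=n$ we have $\E[C_i]=T(1/i-1/n)$, so the second term is optimal up to the logarithm. For independent walkers, \cite[Theorem 1.2]{Oliveira} bounds $\E[C_i]$ by a constant times the sum of $T/i$ and the mixing time.

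\subsection{Application to specific graphs}

Unlike the number of rounds, the number of moves can be increased by a polynomial factor. Theorem~\ref{thm:moves} identifies the exponent.

\begin{corollary}\label{cor:sharp}
Consider simple random walk, with one token initially at each vertex.
\begin{enumerate}
\item For every $L\geq4$ there is a vertex-transitive graph with $n=L^2$ vertices on which some demon achieves $\E[N]\geq T\sqrt n/25$.
\item For fixed $d\geq2$, the supremum of $\E[N]$ over demons on the torus $\Z_L^d$ is $L^{d+1+o(1)}$.
\end{enumerate}
\end{corollary}

So the worst value of $\E[N]/T$ over chains with $n$ states is $n^{1/2+o(1)}$. A factor $\sqrt{\log n}$ still separates our upper and lower bounds, and we have not been able to close this gap. On the torus the linear bound gives only $L^{2d+o(1)}$. Independent walkers there make $\E[C]+\sum_{i\geq1}\E[C_i]=L^{d+o(1)}$ moves on average, by Theorem~\ref{thm:Ci}.

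\subsection{Main proof ideas}\label{sec:ideas}

The starting point is the two-token potential of \cite{CTW}. There is a symmetric kernel $Z$ with $|Z|\leq T$ such that, for two tokens at distinct sites $X^a$ and $X^b$, the quantity $Z(X^a,X^b)$ grows by exactly $1$ in expectation when either token moves. Summing over pairs gives the linear bound. To do better, we must rule out that the demon gathers the tokens into clumps, where a few mergers would cancel a large gain in this sum.

For Theorem~\ref{thm:main} we replace $Z$ by a resolvent of $P$, so that the sum $W$ over pairs grows exponentially. Its square root is a norm, and so a merger lowers $\sqrt W$ by a bounded amount, however the tokens are clumped. The difficulty is that $\sqrt W$ is concave, so the fluctuations of $W$ could cancel its drift. We restore convexity by subtracting the log-determinant of the matrix of pair interactions. This correction also changes by a bounded amount at each merger.

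For Theorem~\ref{thm:moves} we study the {\em odometer}
\begin{equation}\label{eq:u}
u_t(y)\equiv\frac{\text{number of moves from $y$ among the first $t$ moves}}{\pi(y)}.
\end{equation}
Freeze each token at the place where it merges into another, and set
\begin{equation}\label{eq:v}
v_t(y)\equiv t+\sum_{a=1}^k\left[Z(X^a_0,y)-Z(X^a_t,y)\right].
\end{equation}
Both functions have $\pi$-average $t$, and their difference is a martingale. We first argue heuristically, under the following assumption.

\begin{quotation}\noindent{\bf Oversimplification:} the martingale is negligible, so that $v_t=u_t\geq0$.\end{quotation}

Let $\sE$ be the Dirichlet form of $P$. An exact computation (Proposition~\ref{prop:energy}) shows that $\frac12\sE(v_t)$, plus the sum of the values of $v$ at the tokens, is $O(kT)$ on average. If $v\geq0$, each of these two terms is $O(kT)$. So $v_t$ is $O(T)$ at a typical token. Since $v_t$ oscillates by $O(\sqrt{T\sE(v_t)})$, its average $t$ is $O(T\sqrt k)$.

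The martingale is not negligible, however. It can be much larger than $T$, and the demon can steer tokens toward places where $v$ is negative. The next lemma splits the noise into a part of small Dirichlet energy and a part that is uniformly small compared with the odometer.

\begin{lemma}[Odometer Lemma; proven in Section~\ref{sec:odometer}]\label{lem:odometer}
Fix a demon and $k\geq2$ tokens. After adding independent coin tosses to the filtration, one can find a uniformly integrable $\R^V$-valued martingale $(M_t)_{t\leq N}$ with $M_0=0$, and a random variable $D\geq0$, such that
\[
v_t(y)+M_t(y)\geq\frac{u_t(y)}4-D\qquad\text{for all }t\leq N,\ y\in V,
\]
and
\[
\E[\sE(M_N)]\leq630\,kT,\qquad \E[D]\leq225\,T\log n.
\]
\end{lemma}

Roughly, $M$ is the part of the noise that can be detected at the current positions of the tokens. Its energy is controlled by a second log-determinant. Comparing an odometer with a martingale is familiar from internal DLA \cite{LBG,JLS}, and using a log-determinant to bound adaptively chosen increments is familiar from stochastic regression \cite{LW}. We borrow these ideas but no results from those papers.

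\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and collects facts about Green kernels. Section~\ref{sec:processes} defines the processes and derives what follows from the two-token potential alone. Section~\ref{sec:proofs} proves the three theorems and the corollary, and Section~\ref{sec:odometer} proves the Odometer Lemma. Section~\ref{sec:final} lists some open points.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Functions on $V$ are identified with column vectors. We write $\one$ for an all-ones vector, $e_y$ for the indicator of $y$, and $\pi(f)=\sum_x\pi(x)f(x)$. For symmetric matrices, $A\succeq A'$ means that $A-A'$ is positive semidefinite. Logarithms are natural. The change of a quantity $F$ in one step is $\Delta F$. Expectations of one-step quantities are conditional on the past, including the choice of the token that moves.

\subsection{Markov chain basics}

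Let $\sL$ be the symmetric matrix with entries $\sL(x,y)=\pi(x)(I-P)(x,y)$. The Dirichlet form is $\sE(f,g)=f^{\top}\sL g$, and $\sE(f)=\sE(f,f)$. Let $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_n\geq-1$ be the eigenvalues of $P$. Choose eigenfunctions $\phi_1=\one,\phi_2,\dots,\phi_n$ orthonormal in $L^2(\pi)$. Then $\Trel=1/(1-\lambda_2)$. Define
\[
Z(x,y)\equiv\sum_{i\geq2}\frac{\phi_i(x)\phi_i(y)}{1-\lambda_i},\qquad Z_y\equiv Z(\cdot,y).
\]
We have $\pi(Z_y)=0$ and $\sL Z_y=e_y-\pi$. Consequently,
\begin{equation}\label{eq:Z}
\sum_wP(x,w)Z(w,y)=Z(x,y)+1-\frac{e_y(x)}{\pi(y)},\qquad \sE(f,Z_y)=f(y)-\pi(f).
\end{equation}
The first identity gives $\E_x[H_y]=Z(y,y)-Z(x,y)$, and so $Z(y,y)=\E_\pi[H_y]\leq T$. Since $Z$ is positive semidefinite, $|Z|\leq T$ everywhere. We also have
\begin{equation}\label{eq:Tlower}
\frac1{\pi(y)}\leq1+T\leq2T,\qquad T\geq\sum_y\pi(y)Z(y,y)\geq\frac{n-1}2,
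\end{equation}
the first because $1/\pi(y)$ is the mean return time to $y$.

For nonempty $S\subset V$, the second identity in \eqref{eq:Z} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:poincare}
\pi(f)\leq\frac1{|S|}\sum_{x\in S}f(x)+\sqrt{\Theta(S)\,\sE(f)},\qquad\text{where }\Theta(S)\equiv\frac1{|S|^2}\sum_{x,y\in S}Z(x,y)\leq T.
\end{equation}
If $\pi$ is uniform, then $n\Trel I\succeq Z$. In that case $\Theta(S)\leq n\Trel/|S|$ and $T\leq2n\Trel$.

Finally, for $s>0$ define the resolvent kernel
\[
G^s(x,y)\equiv\sum_{i\geq1}\frac{\phi_i(x)\phi_i(y)}{1-\lambda_i+1/s}=\frac1{\pi(y)}\sum_{m\geq0}\frac{P^m(x,y)}{(1+1/s)^{m+1}}.
\]
Its entries are nonnegative. The matrix $G^s-s\one\one^{\top}$ is positive semidefinite, with diagonal entries at most $T$. Moreover,
\begin{equation}\label{eq:growth}
\sum_wP(x,w)G^s(w,y)=\left(1+\frac1s\right)G^s(x,y)\qquad\text{for }x\neq y.
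\end{equation}

\section{Processes with a demon}\label{sec:processes}

\subsection{Moves, rounds and clocks}\label{sec:model}

Tokens $1,\dots,k$ start at distinct vertices, and $X^a_t$ is the position of token $a$ after $t$ moves. The process is adapted to a filtration $(\sF_t)$. The token that makes move $t+1$ is a living token, and its identity is $\sF_t$-measurable. If it sits at $x$, then given $\sF_t$ it jumps to a vertex $x'$ with law $P(x,\cdot)$. If another living token sits at $x'$, the token that jumped {\em dies}, and it stays at $x'$ from then on. Dead tokens have no effect on the process. We write $S_t$ for the set of positions of the living tokens, and $N$ for the first $t$ with $|S_t|=1$. A {\em demon} is any selection rule of this kind, possibly randomized.

The moves are divided into consecutive {\em rounds}. A round ends as soon as every token that was alive at its beginning has moved, or at move $N$ if that comes first. The number of rounds that begin with more than $i$ living tokens is $R_i$, and $R=R_1$.

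A {\em clocked demon} works in continuous time. Each living token $a$ makes its moves at a rate $r_a\geq1$, where $r_a$ is a predictable, locally bounded process. The first time at which at most $i$ tokens are alive is $C_i$, and $C=C_1$. The sequence of moves made by a clocked demon is a demon in the previous sense.

\subsection{The two-token potential}

If $a$ and $b$ are alive and one of them moves, then by \eqref{eq:Z} the quantity $Z(X^a,X^b)$ increases by $1$ in expectation. We first recall how this gives the known linear bound.

\begin{proposition}[cf.\ \cite{TW,CTW,BHW}]\label{prop:linear}
For every demon, $\E[N]\leq5kT$.
\end{proposition}

\begin{proof}
With $j\geq1$ tokens alive, let $Y=j^{-1}\sum_{a\neq b}Z(X^a,X^b)$, the sum being over ordered pairs of living tokens. Then $|Y|\leq kT$. A jump increases $Y$ by $2(j-1)/j\geq1$ in expectation. Removing a token changes $Y$ by at most $3T$, and there are fewer than $k$ removals. Hence $\E[N\wedge t]\leq2kT+3kT$ for all $t$.
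\end{proof}

The next proposition is the computation announced in Section~\ref{sec:ideas}. Given a stopping time $\zeta\leq N$, let $\zeta_a$ be the minimum of $\zeta$ and the time at which token $a$ dies. Note that $X^a_\zeta=X^a_{\zeta_a}$.

\begin{proposition}\label{prop:energy}
For every stopping time $\zeta\leq N$,
\[
\E\left[\frac12\sE(v_\zeta)+\sum_{a=1}^kv_{\zeta_a}(X^a_\zeta)\right]\leq6kT.
\]
\end{proposition}

\begin{proof}
Write $x_a=X^a_0$ and $y_a=X^a_\zeta$. By \eqref{eq:Z} we have $\sE(Z_x,Z_y)=Z(x,y)$. Expanding \eqref{eq:v}, the expression inside the expectation equals
\[
\sum_a\zeta_a+\sum_{a,b}\left[\frac12Z(x_a,x_b)+\frac12Z(y_a,y_b)-Z(X^b_{\zeta_a},y_a)\right].
\]
Each term with $a=b$ is at most $T/2$. Now take $a\neq b$, and say $\zeta_a\leq\zeta_b$. Then $X^a_{\zeta_b}=y_a$, so the terms $(a,b)$ and $(b,a)$ add up to
\[
Z(x_a,x_b)-Z\left(X^a_{\zeta_a\wedge\zeta_b},X^b_{\zeta_a\wedge\zeta_b}\right).
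\]
By optional stopping, the expectation of this is minus the expected number of moves made by $a$ or $b$ up to time $\zeta_a\wedge\zeta_b$. Summing over unordered pairs gives $-\E\sum_{t<\zeta}(|S_t|-1)$. On the other hand, $\sum_a\zeta_a=\sum_{t<\zeta}|S_t|$. The total is at most $\E[\zeta]+kT/2$, and Proposition~\ref{prop:linear} finishes the proof.
\end{proof}

\section{Proofs of the main Theorems}\label{sec:proofs}

For an even integer $\ell\geq2$, {\em stage $\ell$} is the period during which the number $j$ of living tokens satisfies $\ell/2<j\leq\ell$. It is empty unless $\ell\leq2(n-1)$, which we assume from now on. The period with more than $i$ living tokens is the union of the stages $\ell=2i,4i,8i,\dots$.

\subsection{A convex potential}

Fix $\ell$ and put $s=4T/\ell$. By \eqref{eq:Tlower}, $1\leq s\leq2T$. To a list $x_1,\dots,x_j$ of vertices, possibly with repetitions, we attach the $j\times j$ matrix $A$ given by
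\[
A_{aa}=1,\qquad A_{ab}=\frac{G^s(x_a,x_b)}{6T}\quad(a\neq b).
\]
The kernel $G^s$ is positive semidefinite with diagonal at most $3T$. Hence $A\succeq I/2$, and all entries of $A$ lie in $[0,1]$. Define
\[
U_a\equiv\sum_{b\neq a}A_{ab},\qquad W\equiv\one^{\top}A\one=j+\sum_aU_a,\qquad \Gamma\equiv\sqrt W-\log\det A-2j.
\]
We evaluate these quantities at the list of positions of the living tokens.

\begin{proposition}\label{prop:convex}
\begin{enumerate}
\item We always have $-2j\leq\Gamma\leq0$.
\item During stage $\ell$ we have $W\geq\ell/2$ and $\sum_aU_a\geq W/7$.
\item For any $j\geq2$, if token $a$ moves, then
\[
\E[\Delta\Gamma]\geq\frac{U_a}{s\sqrt W}\qquad\text{and}\qquad\E[\Delta W]\leq\frac{2U_a}s.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from $W\leq j^2$ and $2^{-j}\leq\det A\leq1$.

For item 2, note that $W\geq j>\ell/2$ and $(j-1)s\geq2T$. Since $G^s-s\one\one^{\top}$ is positive semidefinite with diagonal at most $T$,
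\[
6T\sum_aU_a\geq j(j-1)s-jT\geq jT.
\]
Thus $j\leq6\sum_aU_a$, which gives $W\leq7\sum_aU_a$.

For item 3, let $A'$ be $A$ with row and column $a$ deleted. Put $W'=\one^{\top}A'\one$ and $\xi=(A_{ab})_{b\neq a}$. The Schur complement formula gives $\det A=(1-\xi^{\top}A'^{-1}\xi)\det A'$. So, up to a constant that does not depend on $\xi$, the potential $\Gamma$ equals
\[
F(\xi)\equiv\sqrt{W'+1+2\,\one^{\top}\xi}-\log\left(1-\xi^{\top}A'^{-1}\xi\right).
\]
We claim that $F$ is convex on the convex set $\{\xi\geq0:\xi^{\top}A'^{-1}\xi<1\}$, which contains every row that can occur. Indeed, the second derivative of $F$ in a direction $\eta$ is at least
\[
2\,\eta^{\top}A'^{-1}\eta-\frac{(\one^{\top}\eta)^2}{W^{3/2}},\qquad\text{where }W=W'+1+2\,\one^{\top}\xi\geq W'+1.
\]
This is nonnegative because $(\one^{\top}\eta)^2\leq W'\,\eta^{\top}A'^{-1}\eta$.

Let $\xi'$ be the row after the jump, before the token is possibly removed. By \eqref{eq:growth}, $\E[\xi']=(1+1/s)\xi$. Convexity gives
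\[
\E[F(\xi')]-F(\xi)\geq\frac1s\,\nabla F(\xi)\cdot\xi\geq\frac{U_a}{s\sqrt W}.
\]
The jump also increases $W$ by exactly $2U_a/s$ in expectation.

It remains to consider the removal of the token. This does not increase $W$. It lowers $\sqrt W$ by at most $1$, by the triangle inequality for the norm defined by $A$. It lowers $-\log\det A$ by at most $\log2$, because the Schur complement equals $1/(A^{-1})_{aa}\geq1/2$. It raises $-2j$ by $2$. So it does not decrease $\Gamma$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

We prove the more general bounds
\begin{equation}\label{eq:sqrt}
\E[C_i]\leq\frac{200\,T}{\sqrt i},\qquad\E[R_i]\leq\frac{1600\,T}{\sqrt i}.
\end{equation}

Consider first a clocked demon. By Proposition~\ref{prop:convex}, during stage $\ell$ the process $\Gamma$ has drift at least
\[
\sum_a\frac{r_aU_a}{s\sqrt W}\geq\frac{\sqrt W}{7s}\geq\frac{\sqrt{\ell/2}}{7s}.
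\]
It stays in $[-2\ell,0]$. So the expected duration of the stage is at most
\[
\frac{14\,\ell s}{\sqrt{\ell/2}}=\frac{56\,T}{\sqrt{\ell/2}}.
\]
Summing over $\ell=2i,4i,\dots$ gives the first bound in \eqref{eq:sqrt}, since $56/(1-2^{-1/2})<200$.

Now take an arbitrary demon and a round that begins during stage $\ell$. Condition on the past, and let $W_0$ be the value of $W$ at the beginning of the round. Let $\zeta$ be the end of the round or the first time that $W\geq4W_0$, whichever comes first. Let $\Sigma$ be the sum, over the moves of the round up to time $\zeta$, of the value of $U_a$ for the moving token $a$ just before its move.

\begin{claim}
$\E[\Sigma]\geq W_0/28$.
\end{claim}

\begin{proof}
Let $p=\Pr(W_\zeta\geq4W_0)$. Suppose first that $p>1/2$. Item 3 of Proposition~\ref{prop:convex} gives
\[
2W_0\leq\E[W_\zeta]\leq W_0+\frac2s\,\E[\Sigma],
\]
and so $\E[\Sigma]\geq sW_0/2\geq W_0/2$.

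Suppose now that $p\leq1/2$. When $W_\zeta<4W_0$, the time $\zeta$ is the end of the round. A token can die only at its own move. So for each pair $\{a,b\}$ alive at the beginning there is a first move of the round made by one of the two, and just before it $A_{ab}$ still has its initial value. Hence $\Sigma$ is at least the initial value of $\frac12\sum_aU_a$, which is at least $W_0/14$.
\end{proof}

Before time $\zeta$ we have $W<4W_0$, and after it $\Gamma$ is still a submartingale. The expected increase of $\Gamma$ over the round is therefore at least
\[
\frac{\E[\Sigma]}{2s\sqrt{W_0}}\geq\frac{\sqrt{\ell/2}}{56\,s}.
\]
This is one eighth of the drift found above. So the expected number of rounds that begin during stage $\ell$ is at most $8\cdot56\,T/\sqrt{\ell/2}$, and the second bound in \eqref{eq:sqrt} follows. \qed

\subsection{Consequences of the Odometer Lemma}

Let $M$ and $D$ be as in Lemma~\ref{lem:odometer}, and put $f_t=v_t+M_t$. Then $f_t+D\geq u_t/4\geq0$.

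\begin{proposition}\label{prop:key}
Let $K_0=700$. For every stopping time $\zeta\leq N$,
\[
\E\left[\frac12\sE(f_\zeta)+\sum_{x\in S_\zeta}\left(f_\zeta(x)+D\right)\right]\leq K_0\,kT\log n.
\]
\end{proposition}

\begin{proof}
The position $X^a_\zeta$ is known at time $\zeta_a$, so $\E[M_{\zeta_a}(X^a_\zeta)]=\E[M_\zeta(X^a_\zeta)]$. Also $\E[M_\zeta(X^a_0)]=0$. By \eqref{eq:v} and \eqref{eq:Z},
\[
\E\sum_aM_{\zeta_a}(X^a_\zeta)=\E\sum_a\left[M_\zeta(X^a_\zeta)-M_\zeta(X^a_0)\right]=-\E[\sE(M_\zeta,v_\zeta)].
\]
This cancels the cross term in $\frac12\sE(v_\zeta+M_\zeta)$. Proposition~\ref{prop:energy} then gives
\[
\E\left[\frac12\sE(f_\zeta)+\sum_a\left(f_{\zeta_a}(X^a_\zeta)+D\right)\right]\leq6kT+\frac12\E[\sE(M_\zeta)]+k\,\E[D].
\]
Since $\sE(M_t)$ is a submartingale, the right side is at most $321\,kT+225\,kT\log n\leq K_0\,kT\log n$. Every term of the sum on the left is nonnegative, so we may drop those belonging to dead tokens.
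\end{proof}

\subsection{Proof of Theorem~\ref{thm:moves}}

Start with $k\geq2$ tokens, and let $\zeta$ be the first time at which $\lceil k/2\rceil$ are alive. Let $\Theta_k$ be the largest value of $\Theta(S)$ over sets of size $\lceil k/2\rceil$. Since $\pi(v_t)=t$ and $M$ is a martingale, $\E[\zeta]=\E[\pi(f_\zeta)]$. We apply \eqref{eq:poincare} with $S=S_\zeta$, and then Proposition~\ref{prop:key}, to obtain
\begin{equation}\label{eq:halving}
\E[\zeta]\leq2K_0\,T\log n+\sqrt{2K_0\,\Theta_k\,kT\log n}.
\end{equation}

If $k\geq\log n$, then \eqref{eq:halving} and $\Theta_k\leq T$ show that $\E[\zeta]$ is at most a universal constant times $T\sqrt{k\log n}$. If $k<\log n$, Proposition~\ref{prop:linear} gives the same conclusion. The bound holds for every configuration and every demon, so we may restart the process at time $\zeta$ and repeat. As $\lceil k/2\rceil\leq2k/3$, the successive bounds decrease geometrically. This proves the first assertion.

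If $\pi$ is uniform, then $k\Theta_k\leq2n\Trel$ and $T\leq\sqrt{2n\Trel T}$. So \eqref{eq:halving} is at most a universal constant times $\sqrt{n\Trel T}\log n$. There are at most $\lceil\log_2n\rceil$ halvings, and the second assertion follows. \qed

\subsection{Proof of Theorem~\ref{thm:Ci}}

In view of \eqref{eq:sqrt}, only the bound of order $T\log n/i$ remains. Put $\lambda=32K_0T\log n$. It suffices to show that the expected duration of stage $\ell$, and the expected number of rounds that begin in it, are at most $18\lambda/\ell$. We then sum over $\ell=2i,4i,\dots$.

Suppose the process starts with $k$ tokens, where $\ell/2<k\leq\ell$. Call a living token {\em fresh} if the odometer at its position is at most $\lambda$, and {\em stale} otherwise. At most $\lambda\pi(y)+1$ moves from $y$ can be made by fresh tokens. By \eqref{eq:Tlower}, the total number of moves made by fresh tokens is at most $\lambda+n\leq2\lambda$.

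Let $\zeta$ be the first time at which at most $\ell/2$ tokens are alive, or at least $\ell/4$ are stale. When counting rounds, we test this condition only at the ends of rounds. Proposition~\ref{prop:key} gives
\[
\E\sum_{x\in S_\zeta}u_\zeta(x)\leq4K_0\,\ell T\log n=\frac{\ell\lambda}8.
\]
So the probability that at least $\ell/4$ tokens are stale at time $\zeta$ is at most $1/2$. With probability at least $1/2$, therefore, the stage is over by time $\zeta$.

For a clocked demon, more than $\ell/4$ tokens are fresh at all times before $\zeta$, and each moves at rate at least $1$. The expected clock time until $\zeta$ is thus at most $8\lambda/\ell$.

For rounds, note that a fresh token stays fresh until it moves, because any other token that arrives at its position dies. So every round that begins before $\zeta$, except possibly the last round of the process, contains more than $\ell/4$ moves by fresh tokens. There are at most $8\lambda/\ell+1\leq9\lambda/\ell$ such rounds.

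If the stage is not over at time $\zeta$, we reset the odometer to zero and repeat. The expected number of attempts is at most $2$, which gives the bound $18\lambda/\ell$. \qed

\subsection{Proof of Corollary~\ref{cor:sharp}}

Both lower bounds use the same demon. Suppose the vertices are partitioned into layers of equal size, indexed by $\Z_L$. Suppose also that each step of the walk goes to the next layer with probability $p$, to the previous layer with probability $p$, and otherwise stays in its layer. For $j=1,\dots,L-1$ in turn, the demon takes the tokens of layer $j$ one at a time and moves each until it dies.

While layer $j\geq2$ is being treated, layers $1,\dots,j-1$ are empty. With probability $p$ the selected token first steps to layer $j-1$. It then cannot die before reaching layer $0$ or layer $j$, which takes $(j-1)/(2p)$ moves on average. Hence
\begin{equation}\label{eq:lower}
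\E[N]\geq\frac nL\sum_{j=2}^{L-1}\frac{j-1}2=\frac{n(L-1)(L-2)}{4L}.
\end{equation}

For item 1, take $L$ layers of $L$ vertices each, and join every vertex to all vertices of the two neighboring layers. The walk enters a given layer within $L^2/4$ steps on average, and returns to it every $L$ steps on average. At each entrance it hits a given vertex of that layer with probability $1/L$. So $T\leq2L^2$. For $L\geq4$, \eqref{eq:lower} gives $\E[N]\geq3L^3/32\geq T\sqrt n/25$.

For item 2, let the layers be the level sets of the first coordinate. Then \eqref{eq:lower} gives $\E[N]\geq(1/4-o(1))L^{d+1}$. For fixed $d\geq2$ it is standard that $\Trel=O(L^2)$ and $T=O(L^d\log L)$; see \cite[Chapters 10 and 12]{LP}. The second bound in Theorem~\ref{thm:moves} therefore gives $\E[N]\leq L^{d+1+o(1)}$. \qed

\section{On the Odometer Lemma}\label{sec:odometer}

\subsection{Preliminaries on killed Green kernels}

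Put $\Lambda_x\equiv2T-Z(x,x)\in[T,2T]$. For a nonempty multiset $B$ of vertices, define
\[
\sL_B\equiv\sL+\sum_{b\in B}\frac{e_be_b^{\top}}{\Lambda_b},\qquad G_B\equiv\sL_B^{-1},\qquad\sigma_B(x)\equiv\Lambda_x+G_B(x,x).
\]
The matrix $\sL_B$ is positive definite with nonpositive off-diagonal entries, so $G_B$ has nonnegative entries. It is the Green kernel of the chain with some killing at the points of $B$. We need four facts.

\begin{enumerate}
\item {\em Bounds.} For $b\in B$ we have $\sL_B\succeq\sL_{\{b\}}$. The vector $G_{\{b\}}e_x$ is $Z_x-Z_b$ plus a constant, and its value at $b$ is $\Lambda_b$. So $G_B(x,x)\leq\Lambda_b+\E_x[H_b]+\E_b[H_x]$, and
\begin{equation}\label{eq:bounds}
0\leq G_B(x,y)\leq4T,\qquad T\leq\sigma_B(x)\leq6T.
\end{equation}

\item {\em Sum rule.} Since $\sL_B\one=\sum_{b\in B}e_b/\Lambda_b$, we have $\sum_{b\in B}G_B(b,y)/\Lambda_b=1$. In particular,
\begin{equation}\label{eq:sumrule}
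G_B(b,y)\leq\Lambda_b\qquad(b\in B,\ y\in V).
\end{equation}

\item {\em Adding a point.} Write $B+x$ for $B$ with one more copy of $x$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
G_{B+x}(y,y')=G_B(y,y')-\frac{G_B(x,y)\,G_B(x,y')}{\sigma_B(x)}.
\end{equation}
Hence $G_B(x,y)/\sigma_B(x)=G_{B+x}(x,y)/\Lambda_x$, which lies in $[0,1]$ by \eqref{eq:sumrule}.

\item {\em Determinants.} Let $\Phi(B)\equiv\log\det\sL_B+\sum_{b\in B}\log(\Lambda_b/T)$. Then
\begin{equation}\label{eq:Phi}
\Phi(B+x)=\Phi(B)+\log\frac{\sigma_B(x)}T.
\end{equation}
So adding a point increases $\Phi$ by an amount in $[0,2]$. Comparing $B$ and $B'$ with their union gives $\Phi(B)-\Phi(B')\leq2|B|$ for all nonempty $B,B'$.
\end{enumerate}

\subsection{Construction of the martingale}

Besides the tokens we keep a collection of {\em markers}, which do not affect the tokens. At first there are none. A token that dies leaves a marker at the vertex where it dies. Let $\sA$ be the multiset of positions of the living tokens and the markers.

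We split each move into {\em substeps}. Suppose the demon has selected the token at $x$. Let $B$ be $\sA$ with one copy of $x$ removed. It is nonempty, because another token is alive. Put
\[
\kappa=\frac{\text{number of markers at }x}{\Lambda_x},\qquad\theta=\frac\kappa{\pi(x)+\kappa}.
\]
We toss a coin, and one of two things happens.
\begin{itemize}
\item {\em Erasure}, with probability $\theta$. One marker at $x$ is erased, so $\sA$ becomes $B$. We then perform another substep with the same token.
\item {\em Jump}, with probability $1-\theta$. The token makes its jump, to $x'$ say. Then $\sA$ becomes $B+x'$, whether or not the token dies.
\end{itemize}
There are at most $k$ erasures in total, so the total number of substeps has finite mean.

For the current substep, write
\[
g=G_B(x,\cdot),\qquad\sigma=\sigma_B(x),\qquad h=\frac g\sigma,\qquad\beta=\frac{e_x}{\pi(x)+\kappa}.
\]
These are known before the substep, and $0\leq h\leq1$. Next define
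\[
\begin{array}{llll}
\text{for a jump:}&J=1,&\gamma=G_B(x',\cdot)-g,&z=Z_{x'}-Z_x;\\[2pt]
\text{for an erasure:}&J=0,&\gamma=-g,&z=0,\quad x'=x.
\end{array}
\]
In both cases put
\[
\varphi=z-\gamma,\qquad\delta=-\varphi(x)-\varphi(x'),\qquad\omega=\gamma-\delta h.
\]
Thus $\gamma,z,\varphi,\omega$ are random functions on $V$, while $J$ and $\delta$ are random numbers. Over the substep, $\Delta v=J\one-z$ and $\Delta u=Je_x/\pi(x)$.

\begin{claim}\label{claim:step}
\begin{enumerate}
\item $\E[\gamma]=-\beta$, $\E[\Delta u]=\beta$ and $\E[\varphi]=(1-\theta)\one$.
\item For a jump, $\sigma+\delta=\sigma_B(x')$ and $\sE(\varphi)\leq\varphi(x')-\varphi(x)$.
\item For an erasure, $0\leq\sigma+\delta\leq\sigma$ and $\sE(\varphi)\leq2T$.
\item $\E[\delta]\leq-\E[J\,\sE(\varphi)]\leq0$.
\end{enumerate}
\end{claim}

\begin{proof}
Row $x$ of the identity $\sL_BG_B=I$ reads
\[
(\pi(x)+\kappa)\,g-\pi(x)\sum_wP(x,w)G_B(w,\cdot)=e_x.
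\]
Dividing by $\pi(x)+\kappa$ gives $\E[\gamma]=-\beta$. Clearly $\E[\Delta u]=\beta$. By \eqref{eq:Z}, $\E[z]=(1-\theta)\one-\beta$. This proves item 1.

For a jump, symmetry of the kernels gives $\gamma(x)+\gamma(x')=G_B(x',x')-G_B(x,x)$ and $z(x)+z(x')=Z(x',x')-Z(x,x)$. Subtracting, we get $\delta=\sigma_B(x')-\sigma$. Next, $\sL z=\sL_B\gamma=e_{x'}-e_x$. Hence
\[
\sE(z)=z(x')-z(x),\qquad\sE(z,\gamma)=\gamma(x')-\gamma(x)=\gamma^{\top}\sL_B\gamma\geq\sE(\gamma).
\]
It follows that $\sE(\varphi)\leq\sE(z)-\sE(z,\gamma)=\varphi(x')-\varphi(x)$, which is item 2.

An erasure can happen only if $x\in B$, and then $g(x)\leq\Lambda_x$ by \eqref{eq:sumrule}. In this case $\varphi=g$ and $\delta=-2g(x)$, so $\sigma+\delta=\Lambda_x-g(x)\geq0$. Also $\sE(g)\leq g^{\top}\sL_Bg=g(x)\leq2T$. This is item 3.

Finally, $\delta=-[\varphi(x')-\varphi(x)]-2\varphi(x)$. The bracket is at least $J\,\sE(\varphi)$, and $\E[\varphi(x)]\geq0$. This proves item 4.
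\end{proof}

We define $M$ by $M_0=0$ and by its increments over substeps:
\[
\Delta M\equiv\varphi-J\one+(\delta-\E[\delta])\,h.
\]
They have mean zero by Claim~\ref{claim:step}, and they are bounded. Since the number of substeps has finite mean, $M$ is a uniformly integrable martingale. It remains one when observed only at the ends of moves. For $f=v+M$ we get
\begin{equation}\label{eq:df}
\Delta f=-\gamma+(\delta-\E[\delta])\,h=\beta-(\omega-\E[\omega]).
\end{equation}

\subsection{Proof of the Odometer Lemma}

{\bf The energy of $M$.} For a jump, \eqref{eq:Phi} shows that $\Phi(\sA)$ changes by $\log(\sigma+\delta)-\log\sigma$, where both arguments are at most $6T$. For an erasure, $\Phi(\sA)$ does not increase, and $|\delta|\leq\sigma\leq6T$. In both cases,
\[
\Delta\Phi(\sA)\leq\frac\delta\sigma-\frac{\delta^2}{72T^2}+2(1-J).
\]
We take expectations, use item 4 of Claim~\ref{claim:step}, and sum over all substeps. The total decrease of $\Phi(\sA)$ is at most $2k$, and there are at most $k$ erasures. Therefore
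\[
\E\sum\left[\frac{J\,\sE(\varphi)}{6T}+\frac{\delta^2}{72T^2}\right]\leq4k.
\]
Together with item 3 of the claim, this gives
\[
\E\sum\sE(\varphi)\leq26\,kT,\qquad\E\sum\delta^2\leq288\,kT^2.
\]
Moreover, $\sE(h)\leq g(x)/\sigma^2\leq1/T$. Martingale increments are orthogonal, so
\[
\E[\sE(M_N)]=\E\sum\sE(\Delta M)\leq2\,\E\sum\sE(\varphi)+\frac2T\,\E\sum\delta^2\leq630\,kT.
\]

\medskip\noindent{\bf The lower bound on $f$.} Fix $y\in V$. In this part $u,f,g,h,\beta,\gamma,\omega$ stand for the values of these functions at $y$. By \eqref{eq:df}, the fluctuations of $f$ are those of $\omega$. We control them through
\[
q\equiv G_{\sA}(y,y)\in[0,4T].
\]

\begin{claim}\label{claim:q}
$\E[\Delta q]\leq2\beta-\E[\omega^2]/(6T)$.
\end{claim}

\begin{proof}
Write $\sigma'=\sigma+\delta\in[0,6T]$. We first show that
\begin{equation}\label{eq:dq}
\Delta q\leq-2h\gamma+h^2\delta-\frac{\omega^2}{6T}.
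\end{equation}
For a jump, \eqref{eq:SM} and the identity $g+\gamma=h\sigma'+\omega$ give
\[
\Delta q=\frac{g^2}\sigma-\frac{(g+\gamma)^2}{\sigma'}=-2h\gamma+h^2\delta-\frac{\omega^2}{\sigma'}.
\]
For an erasure, $\gamma=-h\sigma$ and $\omega=-h\sigma'$. So
\[
\Delta q=h^2\sigma=-2h\gamma+h^2\delta-h^2\sigma',\qquad h^2\sigma'\geq\frac{\omega^2}{6T}.
\]
This proves \eqref{eq:dq} in both cases. Now take expectations, and use $\E[\gamma]=-\beta$, $\E[\delta]\leq0$ and $0\leq h\leq1$.
\end{proof}

Let $b$ and $w$ be the running sums, over substeps, of $\beta$ and of $\E[\omega^2]$. Put $\alpha=1/(48T)$. The following three positive processes are supermartingales:
\[
\exp\left(\alpha(b-f)-\alpha^2w\right),\qquad(4T+q)\exp\left(\frac w{48T^2}-\frac b{2T}\right),\qquad\exp\left(\frac u{2T}-\frac bT\right).
\]
For the first, use \eqref{eq:df}, the bound $|\omega|\leq10T$, and $e^r\leq1+r+r^2$ for $|r|\leq1$. For the second, use Claim~\ref{claim:q} and $4T\leq4T+q\leq8T$. For the third, use $\E[\Delta u]=\beta$, the bound $0\leq\Delta u\leq2T$ from \eqref{eq:Tlower}, and $e^r\leq1+2r$ for $0\leq r\leq1$.

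Let $r>0$. By the maximal inequality for positive supermartingales, outside an event of probability at most $4e^{-r}$ we have at all times
\[
b-f\leq\frac w{48T}+48Tr,\qquad\frac w{48T}\leq\frac b2+Tr,\qquad b\geq\frac u2-Tr.
\]
These three inequalities imply $f\geq u/4-50Tr$.

Finally, set
\[
D\equiv\max_{t\leq N}\,\max_{y\in V}\left(\frac{u_t(y)}4-f_t(y)\right).
\]
Taking $t=0$ shows that $D\geq0$. A union bound over $y$ gives $\Pr(D>50Tr)\leq4ne^{-r}$. Hence
\[
\E[D]\leq50\,T\,(1+\log(4n))\leq225\,T\log n.\qquad\Box
\]

\section{Final remarks}\label{sec:final}

\begin{itemize}
\item The factor $\log n$ enters the Odometer Lemma only through its final union bound. We do not know whether it is needed. Without it, our arguments would give $\E[N]=O(T\sqrt k)$ and $\E[C_i]=O(T/i)$ for all demons, and both bounds would be optimal. As it stands, the first bound in Theorem~\ref{thm:moves} improves on the linear bound only when $k\gg\log n$.

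\item The demon of Corollary~\ref{cor:sharp} fixes an order of the tokens in advance and moves each token until it dies. Is the best demon of this kind always within a constant factor of the best adaptive one? A positive answer would express the worst-case number of moves, on every graph, through hitting times of sets.

\item Reversibility cannot be dropped. For the deterministic rotation of a cycle with $n\geq4$ vertices we have $T=n-1$, yet a demon who alternates between two distant tokens keeps them apart forever.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. Meeting times for independent Markov chains. {\em Stochastic Process. Appl.} 38 (1991), 185--193.

\bibitem{AF} D.~Aldous and J.~Fill. {\em Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph.

\bibitem{BHW} N.~Bshouty, L.~Higham and J.~Warpechowska-Gruca. Meeting times of random walks on graphs. {\em Inform. Process. Lett.} 69 (1999), 259--265.

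\bibitem{CEOR} C.~Cooper, R.~Els\"asser, H.~Ono and T.~Radzik. Coalescing random walks and voting on connected graphs. {\em SIAM J. Discrete Math.} 27 (2013), 1748--1758.

\bibitem{CTW} D.~Coppersmith, P.~Tetali and P.~Winkler. Collisions among random walks on a graph. {\em SIAM J. Discrete Math.} 6 (1993), 363--374.

\bibitem{HLYZ} J.~Hermon, S.~Li, D.~Yao and L.~Zhang. Mean field behavior during the Big Bang regime for coalescing random walks. {\em Ann. Probab.} 50 (2022). arXiv:2105.11585.

\bibitem{IJ} A.~Israeli and M.~Jalfon. Token management schemes and random walks yield self-stabilizing mutual exclusion. In {\em Proceedings of PODC}, 1990.

\bibitem{JLS} D.~Jerison, L.~Levine and S.~Sheffield. Logarithmic fluctuations for internal DLA. {\em J. Amer. Math. Soc.} 25 (2012), 271--301.

\bibitem{KMS} V.~Kanade, F.~Mallmann-Trenn and T.~Sauerwald. On coalescence time in graphs: when is coalescing as fast as meeting? In {\em Proceedings of SODA}, 2019. arXiv:1611.02460.

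\bibitem{KPT} V.~Koval, Y.~Peres and P.~Trapman. Meeting and coalescence times for random walks in the largest component of the Erd\H{o}s--R\'enyi random graph. arXiv:2607.13183, 2026.

\bibitem{LW} T.~L.~Lai and C.~Z.~Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. {\em Ann. Statist.} 10 (1982), 154--166.

\bibitem{LBG} G.~Lawler, M.~Bramson and D.~Griffeath. Internal diffusion limited aggregation. {\em Ann. Probab.} 20 (1992), 2117--2140.

\bibitem{LP} D.~Levin and Y.~Peres. {\em Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{Oliveira} R.~I.~Oliveira. On the coalescence time of reversible random walks. {\em Trans. Amer. Math. Soc.} 364 (2012), 2109--2128. arXiv:1009.0664.

\bibitem{OP} R.~I.~Oliveira and Y.~Peres. Random walks on graphs: new bounds on hitting, meeting, coalescing and returning. In {\em Proceedings of ANALCO}, 2019.

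\bibitem{TW} P.~Tetali and P.~Winkler. On a random walk problem arising in self-stabilizing token management. In {\em Proceedings of PODC}, 1991.

\end{thebibliography}

\end{document}
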